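\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\idx}{idx}
\def\p{\partial}
\title{Counting plane Cremona transformations and rigid tuples of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Quadratic transformations of the plane act on the degree and the multiplicities of a linear system by reflections in a Kac-Moody root system. The middle convolutions of Katz \cite{Kz} act in the same way on spectral types of Fuchsian systems (cf.~\cite{CB}). Oshima \cite{O} classifies tuples of partitions on this basis. He reflects at the largest parts as long as the order drops, and controls the end of the process by a quadratic identity. In this note we use such a reduction for counting, by recording the steps in which each multiplicity takes part.

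Let $N_d$ be the number of irreducible components of the variety of plane Cremona transformations of degree $d$. It equals the number of homaloidal types of degree $d$, which have been tabulated since Cremona (cf.~\cite{Hu}, \cite{BCM}). The best result known to us on its growth is due to Calabri, Cantat, Massarenti, Maucourant and Mella \cite{C5}:
\[
 \bigl(\sqrt{\log 2}-o(1)\bigr)\sqrt{\log d}\le\log\log(N_1+\cdots+N_d)
 \le\bigl(2\sqrt{\log 2}+o(1)\bigr)\sqrt{\log d}.
\]
We quote these bounds from memory and do not use them. They leave the true rate of growth open.

In \S\ref{sec:N} we determine this rate, for each single degree and with one logarithm fewer. Put $\ell=\sqrt{\log_2d}$ and let $\delta$ be the distance from $\ell$ to the nearest integer. Then
\[
 \log N_d\sim 2^{1-\delta}\bigl((1+4^\delta)\log(1+4^\delta)-4^\delta\log4^\delta\bigr)\cdot2^{\ell}
 \qquad(d\to\infty).
\]
In particular $\log\log N_d=\sqrt{\log2\cdot\log d}+O(1)$. The same formula holds for the number of types of $(-1)$-curves of degree $d$. In \S\ref{sec:R} we show that the number $R(n)$ of rigid tuples of order at most $n$ obeys a different law:
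\[
 \log\log R(n)\sim\sqrt{\tfrac12\log n\cdot\log\log n}.
\]

\section{Homaloidal types}
Consider the free abelian group with the orthogonal basis $e_0,e_1,\ldots$, where $e_0\cdot e_0=1$ and $e_i\cdot e_i=-1$ for $i\ge1$. We write its elements as
\[
 v=(d;m_1,m_2,\ldots)=de_0-\sum_{i\ge1}m_ie_i
\]
and call $d=\deg v$ the \textsl{degree} and $m_i=v\cdot e_i$ the \textsl{multiplicities} of $v$. If $x\cdot x=-2$, we put $s_x(v)=v+(v\cdot x)x$. Let $W$ be the group generated by the reflections in
\[
 \beta_0=e_0-e_1-e_2-e_3,\qquad\beta_i=e_i-e_{i+1}\quad(i\ge1).
\]
It contains the finite permutations of the indices $1,2,\ldots$ and preserves the inner product and the function $3d-\sum m_i$. The elements $x\in W\beta_0$ are the \textsl{real roots}, and they satisfy $s_x\in W$.

\begin{dfn}
The \textsl{type} of $v$ is its class modulo permutations of the multiplicities. Put $\mathcal H=We_0$. The types of the elements of $\mathcal H$ are called \textsl{homaloidal}. We denote by $N_d$ and $E_d$ the numbers of types of degree $d$ in $\mathcal H$ and in $We_1$, respectively.
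\end{dfn}

\begin{thm}\label{thm:known}
{\rm i) (\cite{Hu}, \cite{Al})} The homaloidal types are exactly the lists formed by the degree of a birational map of $\mathbb P^2(\mathbb C)$ and the multiplicities of its base points, infinitely near ones included.

{\rm ii) (\cite{BCM}, cf.~\cite{BC})} The irreducible components of the variety of birational maps of $\mathbb P^2(\mathbb C)$ of degree exactly $d$ correspond bijectively to the homaloidal types of degree $d$.

{\rm iii) (\cite{Na})} The classes of $(-1)$-curves on the blow-ups of $\mathbb P^2(\mathbb C)$ at finitely many very general points are the elements of $We_1$.
\end{thm}

For $(d;m_1,m_2,\ldots)\in\mathcal H$ we have $d\ge1$ and
\begin{equation}\label{eq:H}
 \sum m_i=3d-3,\quad\sum m_i^2=d^2-1,\quad m_i\ge0,\quad m_i+m_j\le d\quad(i\ne j).
\end{equation}
The last inequality holds because $d-m_i-m_j$ is a multiplicity of the reflection of $v$ in $e_0-e_i-e_j-e_p$, where $p$ is a new index with $m_p=0$.

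\begin{dfn}
Let $c$ be an index and let $S$ be a finite set of indices with $c\notin S$ and $\#S$ even. For $v=(d;m_1,\ldots)$ put $f=d-m_c$. The \textsl{de Jonqui\`eres transformation} $J_{c,S}(v)=(d';m'_1,\ldots)$ with \textsl{center} $c$ is defined by
\begin{equation}\label{eq:J}
 d'=d+\sum_{i\in S}\Bigl(\frac f2-m_i\Bigr),\quad m'_c=d'-f,\quad m'_i=f-m_i\quad(i\in S),
\end{equation}
the other multiplicities being unchanged.
\end{dfn}

If $S=\{a,b\}$, this is the reflection in $e_0-e_c-e_a-e_b$ followed by the transposition of $a$ and $b$. In general it is a product of such elements. Hence $J_{c,S}\in W$.

The next lemma is classical and goes back to Noether (cf.~\cite{Al}).

\begin{lmm}\label{lmm:Noe}
Let $v\in\mathcal H$ have degree $d\ge2$, let $m_c$ be a largest multiplicity and put $f=d-m_c$. Call an index $i\ne c$ \textsl{major} if $m_i>f/2$. Then $f\ge1$, $m_c>f/2$ and
\begin{equation}\label{eq:Noe}
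 \sum_{i\text{ major}}m_i\Bigl(m_i-\frac f2\Bigr)>f\Bigl(m_c-\frac f2\Bigr).
\end{equation}
There are at least two major indices.
\end{lmm}
\begin{proof}
By \eqref{eq:H} we have $m_c<d$ and $d^2-1\le m_c(3d-3)$. Thus $m_c>d/3$, that is, $m_c>f/2$. The same equations give
\[
 \sum_{i\ne c}m_i\Bigl(m_i-\frac f2\Bigr)=f\Bigl(m_c-\frac f2\Bigr)+\frac{3f}2-1,
\]
which implies \eqref{eq:Noe}. Since $m_i\le f$ and $m_i\le m_c$, no single term on the left of \eqref{eq:Noe} exceeds the right hand side.
\end{proof}

\begin{exa}
The homaloidal types with $2\le d\le5$ are
\[
 (2;1^3),\ (3;2,1^4),\ (4;3,1^6),\ (4;2^3,1^3),\ (5;4,1^8),\ (5;3,2^3,1^3),\ (5;2^6).
\]
Taking for $S$ an even number of major indices, as many as possible, we get for instance
\[
 (5;2^6)\xrightarrow{f=3,\ \#S=4}(3;2,1^4)\xrightarrow{f=1,\ \#S=4}e_0.
\]
\end{exa}

\section{A Kac-Moody root system}
We recall the notation of \cite{O}. A \textsl{tuple} of order $n=\ord\mathbf m\ge1$ is an array $\mathbf m=(m_{j,\nu})_{0\le j\le k,\ \nu\ge1}$ of non-negative integers, called \textsl{parts}, in which each row has the sum $n$. A row with only one non-zero part is \textsl{trivial}. Trivial rows may be added or removed. The tuple is \textsl{rigid} if it is the spectral type of an irreducible rigid Fuchsian system. Put
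\[
 \idx(\mathbf m,\mathbf m')=\sum_{j,\nu}m_{j,\nu}m'_{j,\nu}-(k-1)\ord\mathbf m\cdot\ord\mathbf m'.
\]
For $\kappa=(\kappa_0,\dots,\kappa_k)$ let $\mathbf 1_\kappa$ be the tuple of order one whose non-zero parts are at the places $(j,\kappa_j)$. Middle convolutions act on tuples by the involutions
\[
 \p_\kappa\mathbf m=\mathbf m-\idx(\mathbf m,\mathbf 1_\kappa)\mathbf 1_\kappa.
\]
Thus $\p_\kappa$ changes each \textsl{selected} part $m_{j,\kappa_j}$ by the same amount as the order, and
\begin{equation}\label{eq:ord}
 \ord\p_\kappa\mathbf m=\sum_jr_j-n\quad\text{with}\quad r_j=n-m_{j,\kappa_j}.
\end{equation}

Consider the star-shaped Dynkin diagram with the central root $\alpha_0$ and the legs $\alpha_{j,1},\alpha_{j,2},\ldots$, and put
\[
 \alpha_{\mathbf m}=n\alpha_0+\sum_{j,\nu}(m_{j,\nu+1}+m_{j,\nu+2}+\cdots)\alpha_{j,\nu}.
\]

\begin{thm}[{\cite{Kz}, \cite{CB}; see \cite[\S5, \S7]{O}}]\label{thm:Kz}
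{\rm i)} A tuple $\mathbf m$ is rigid if and only if $\alpha_{\mathbf m}$ is a real root. Each $\p_\kappa$ acts on $\alpha_{\mathbf m}$ as the reflection in a real root.

{\rm ii)} Suppose $\mathbf m$ is rigid, $\ord\mathbf m>1$ and $\kappa$ selects a largest part of every row. Then $\p_\kappa\mathbf m$ is a rigid tuple of smaller order.
\end{thm}

By ii) and \eqref{eq:ord}, a rigid tuple of order $n$ has fewer than $2n$ non-trivial rows.

Homaloidal types and rigid tuples are related in both directions. The map $\iota$ in the following proof gives the class of the spectral curve. For the underlying relation between rigid equations and $(-2)$-curves see Rains \cite{Ra}.

\begin{prp}\label{prp:dic}
{\rm i)} If $(d;m_1,\dots,m_p)$ is a homaloidal type, then
\[
 2d,d\,;\ d,d,d\,;\ m_1,\dots,m_p,1,1,1
\]
is a rigid triple of order $3d$.

{\rm ii)} If $\mathbf m$ is a rigid tuple of order $n$, then some element of $\mathcal H$ of degree $n^4+1$ has all the numbers $n^2m_{j,\nu}$ among its multiplicities.
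\end{prp}
\begin{proof}
i) Write the type as $we_0$ and take three indices $a,b,c$ with $e_a,e_b,e_c$ fixed by $w$. Then $w(e_0-e_a-e_b-e_c)$ is a real root. After a permutation it becomes
\[
 (d;0,0,0,m_1,\dots,m_p,1,1,1)=d\beta_0+d\beta_1+2d\beta_2+3d\beta_3+(3d-m_1)\beta_4+\cdots.
\]
The $\beta_i$ form a subdiagram of the star-shaped diagram, with $\alpha_0=\beta_3$, $\alpha_{0,1}=\beta_0$, $\alpha_{1,1}=\beta_2$, $\alpha_{1,2}=\beta_1$ and $\alpha_{2,\nu}=\beta_{\nu+3}$. Under this identification the root above is $\alpha_{\mathbf m}$ for the given triple.

ii) We may assume $k=2n$. Relabel the $e_i$ with $i\ge1$ as $e_c$ and $e_{j,\nu}$, and for any tuple $\mathbf m'$ with $k+1$ rows put
\[
 \iota(\mathbf m')=\ord\mathbf m'\cdot\bigl(ne_0-(n-1)e_c\bigr)-\sum m'_{j,\nu}e_{j,\nu}.
\]
Then $\iota(\mathbf m')\cdot\iota(\mathbf m'')=-\idx(\mathbf m',\mathbf m'')$. The element $\iota(\mathbf 1_\kappa)=(n;n-1,1^{2n+1})$ is a real root, since $J_{c,S}$ with $2n-2$ of its indices of multiplicity one sends it to $(1;1^3)$. Hence $\iota$ turns $\p_\kappa$ into an element of $W$. By Theorem~\ref{thm:Kz} ii), $x=\iota(\mathbf m)$ is a real root. It has degree $n^2$, and $s_x(e_0)=e_0+n^2x$ is the required element.
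\end{proof}

\begin{exa}
By i), the identity corresponds to the hypergeometric triple $21,111,111$. The quadratic transformation corresponds to $42,222,111111$, the extra case in Simpson's list (cf.~\cite[\S6]{O}).
\end{exa}

\section{Configurations}
In this and the next two sections $d$ is a large integer and
\[
 \ell=\sqrt{\log_2d},\qquad T=2^\ell,\qquad\delta=\min_{p\in\mathbb Z}|\ell-p|.
\]
The symbols $O$ and $o$ refer to $d\to\infty$ and are uniform in all other data. Put
\begin{equation}\label{eq:gh}
 g(\mu)=\mu\log\Bigl(1+\frac1\mu\Bigr)+\log(1+\mu),\qquad h(s)=2^{1-s}g(4^s).
\end{equation}
The function $g$ is increasing and concave with $g(+0)=0$. Hence $g(\mu')/g(\mu)\to1$ whenever $\mu'/\mu\to1$.

\begin{lmm}\label{lmm:h}
The function $h$ is even, and it is decreasing on $[0,\infty)$.
\end{lmm}
\begin{proof}
It is even because $g(1/\mu)=g(\mu)/\mu$. The derivative of $\mu^{-1/2}g(\mu)$ has the sign of $\mu\log(1+1/\mu)-\log(1+\mu)$. This vanishes at $\mu=1$, and for $\mu\ge1$ its derivative is
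\[
 \log\Bigl(1+\frac1\mu\Bigr)-\frac2{1+\mu}<\frac1\mu-\frac2{1+\mu}\le0.\qedhere
\]
\end{proof}

\begin{dfn}
A \textsl{configuration} of length $k$ is a family $y=(y_A)$ of non-negative integers indexed by the non-empty subsets $A$ of $\{1,\dots,k\}$. We regard it as a finite set of points, $y_A$ of which have the \textsl{history} $A$. We put $t_j(y)=\sum_{A\ni j}y_A$.
\end{dfn}

\begin{lmm}\label{lmm:count}
Let $b_1,\dots,b_k$ be real numbers with
\[
 b_j\ge T/\ell^5,\qquad\prod_{j=1}^k\frac{b_j}2\le2d.
\]
Then $k\le\ell+O(\log\ell)$. The number $P$ of configurations satisfying $t_j(y)\le b_j$ for all $j$ satisfies $\log P\le\bigl(h(\delta)+o(1)\bigr)T$.
\end{lmm}
\begin{proof}
The bound on $k$ follows from $(T/2\ell^5)^k\le2d$. We also have $b_j\le4d$. If $k\le\ell-3\log_2\ell$, then $\log P\le2^k\log(4d+1)=O(T/\ell)$.

So we may assume $u:=\ell-k=O(\log\ell)$. Enlarging $b_1$, we may also assume $\prod(b_j/2)=2d$. Since $\ell^2/k=\ell+u+o(1)$, the geometric mean $G$ of the $b_j$ is $(1+o(1))2^{\ell+u+1}$. Put
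\[
 \mu=\frac{2G}{2^k}=(1+o(1))4^{u+1},\qquad\theta=\log\Bigl(1+\frac1\mu\Bigr),\qquad
 \varphi(x)=-\log(1-e^{-x}).
\]
Then $\ell^{-O(1)}\le\theta\le O(\log\ell)$ and $\theta\mu+\varphi(\theta)=g(\mu)$.

For any positive numbers $\lambda_j$, with $\lambda_A=\sum_{j\in A}\lambda_j$, we have
\begin{equation}\label{eq:gen}
 \log P\le\sum_j\lambda_jb_j+\sum_{A\ne\emptyset}\varphi(\lambda_A).
\end{equation}
Indeed, the sum of $\exp\sum_j\lambda_j(b_j-t_j(y))$ over all configurations is at least $P$, and its logarithm is the right hand side.

We now choose the $\lambda_j$. Since $\log(G/b_j)\le O(\log\ell)$, we have
\[
 \min\{G/b_j,\sqrt\ell\}\ge1+\log(G/b_j).
\]
So these minima have a sum at least $k$. Multiplying them by a common factor at most $1$, we get numbers $w_j$ with $\sum w_j=k$. Put $\lambda_j=2\theta w_j/k$. Then
\[
 \sum\lambda_jb_j\le2\theta G=2^k\theta\mu,\quad\sum\lambda_j=2\theta,\quad
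 \sum\lambda_j^2\le\frac{4\theta^2\sqrt\ell}k,\quad\lambda_j\ge d^{-2}.
\]

Put $\varepsilon=\ell^{-1/8}$. The mean of $\lambda_A$ over all subsets $A$ is $\theta$. By Hoeffding's inequality \cite{Ho}, the proportion of subsets with $\lambda_A\le(1-\varepsilon)\theta$ is at most
\[
 \exp\Bigl(-\frac{2\varepsilon^2\theta^2}{\sum\lambda_j^2}\Bigr)\le\exp\Bigl(-\frac{\varepsilon^2k}{2\sqrt\ell}\Bigr)\le\exp\Bigl(-\frac{\ell^{1/4}}3\Bigr).
\]
As $2^k\le\ell^{O(1)}T$ and $\varphi(d^{-2})=O(\ell^2)$, these subsets contribute $o(T)$ to \eqref{eq:gen}.

For the other subsets we use $\varepsilon\theta\to0$ and $\mu=1/(e^\theta-1)$ to get
\[
 \varphi(\lambda_A)\le\varphi(\theta)+\frac{\varepsilon\theta}{e^{(1-\varepsilon)\theta}-1}
 =\varphi(\theta)+O(\varepsilon)\theta\mu.
\]
Hence
\[
 \log P\le(1+o(1))2^kg(\mu)+o(T)=(1+o(1))h(u+1)T+o(T).
\]
Since $u+1-\ell\in\mathbb Z$, Lemma~\ref{lmm:h} gives $h(u+1)\le h(\delta)$.
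\end{proof}

\begin{lmm}\label{lmm:many}
For positive integers $k$ and $t$ there are at least $2^{-k}\binom{2t+2^k-1}{2t}$ configurations of length $k$ which have at most $2t$ points and satisfy $t_j(y)\le t$ for all $j$.
\end{lmm}
\begin{proof}
The binomial coefficient counts the configurations with at most $2t$ points. Complete each of them to exactly $2t$ points by adding points with empty history. Replacing every history $A$ by the symmetric difference $A\triangle\{j\}$ changes $t_j$ into $2t-t_j$ and keeps the other $t_i$. These operations generate a group of order $2^k$, and every orbit contains a configuration of the required kind.
\end{proof}

\section{Reduction of homaloidal types}
Let $v_0\in\mathcal H$ have degree at most $d$. We define a sequence $v_j\in\mathcal H$ and put $d_j=\deg v_j$. If $d_j\ge2$, choose an index $c_j$ of largest multiplicity in $v_j$ and let $f_j$ be as in Lemma~\ref{lmm:Noe}. Let $S_j$ be the set of major indices, with one of them omitted if their number is odd. The \textsl{step} $j$ is
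\[
 v_{j+1}=J_{c_j,S_j}(v_j).
\]
By Lemma~\ref{lmm:Noe} and \eqref{eq:J} the degree decreases and no multiplicity increases. So the sequence ends with $v_K=e_0$. This is a variant of Castelnuovo's reduction (cf.~\cite{Al}, \cite{BF}). Put
\[
 f_{-1}=d,\qquad\rho_j=f_{j-1}/f_j\quad(0\le j<K).
\]

\begin{lmm}\label{lmm:red}
For $0\le j<K$ we have
\[
 \rho_j>1,\qquad d_{j+1}\le2f_j,\qquad\#S_j\le2\rho_j+10.
\]
Moreover $\prod\rho_j\le d$.
\end{lmm}
\begin{proof}
In $v_{j+1}$ the index $c_j$ has the multiplicity $d_{j+1}-f_j$, and at most one other index has a multiplicity greater than $f_j/2$. Suppose $j+1<K$. By Lemma~\ref{lmm:Noe}, the multiplicity of $c_j$ is then not a largest one. Hence $f_{j+1}<f_j$ and $c_{j+1}\ne c_j$, and the last inequality of \eqref{eq:H} gives $d_{j+1}-f_j\le f_{j+1}$. If $j+1=K$, then $f_j=d_K=1$. Also $f_0<d_0\le d$.

This proves all the claims except the bound on $\#S_j$. It also shows $d_j\le f_{j-1}+f_j$. Let $m'_i$ be the multiplicities of $v_{j+1}$. Then
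\[
 d_j-d_{j+1}=\sum_{i\in S_j}\Bigl(\frac{f_j}2-m'_i\Bigr)\ge\#S_j\frac{f_j}2-3d_{j+1}.
\]
Therefore $\#S_j\cdot f_j/2\le d_j+2d_{j+1}\le f_{j-1}+5f_j$.
\end{proof}

\begin{prp}\label{prp:upper}
{\rm i)} $\log(N_1+\cdots+N_d)\le\bigl(h(\delta)+o(1)\bigr)T$.

{\rm ii)} An element of $\mathcal H$ of degree at most $d$ has at most $\ell^{O(1)}T$ distinct multiplicities.
\end{prp}
\begin{proof}
Call the step $j$ \textsl{long} if $\rho_j>T/\ell^5$. Call an index \textsl{special} if it is the center of some step or belongs to $S_j$ for a step $j$ which is not long.

We first show that there are $O(T/\ell^3)$ special indices. Fix an integer $p$ with $0\le p\le\ell^2$. The steps with $2^p\le f_j<2^{p+1}$ are consecutive. Let $j_0$ be the first of them. It yields at most $2T/\ell^5+11$ special indices by Lemma~\ref{lmm:red}.

If $j>j_0$ is another of these steps, every index in $S_j\cup\{c_j\}$ has a multiplicity greater than $2^{p-1}$ in $v_j$, and hence in $v_{j_0+1}$. The multiplicities of $v_{j_0+1}$ have a sum less than $3d_{j_0+1}\le6f_{j_0}<24\cdot2^{p-1}$. So all these later steps together involve fewer than $24$ indices. Summing over $p$ gives the claim.

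Let $k$ be the number of long steps, and put $b_j=2\rho_j+10$ for each of them. Then $k=O(\ell)$ and
\[
 \prod\frac{b_j}2\le d\Bigl(1+\frac{5\ell^5}T\Bigr)^k\le2d.
\]
Hence Lemma~\ref{lmm:count} applies.

To an index $i$ which is not special we attach the set of long steps $j$ with $i\in S_j$ as its history. The indices with non-empty history form a configuration $y$ with $t_j(y)\le b_j$. The multiplicity of $i$ is $0$ in $v_K$. It changes only at the steps of its history, by the involution $m\mapsto f_j-m$. So its multiplicity in $v_0$ is determined by its history and the numbers $f_j$ of the long steps.

It follows that $v_0$ has at most $2^k+O(T/\ell^3)$ distinct multiplicities. This proves ii), since $k\le\ell+O(\log\ell)$.

By \eqref{eq:H} the multiplicities determine the degree. Hence the type of $v_0$ is determined by the following data:
\begin{itemize}
\item the multiplicities of the special indices, for which there are at most $(d+1)^{O(T/\ell^3)}=e^{O(T/\ell)}$ possibilities;
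\item the pairs $(f_{j-1},f_j)$ of the long steps, for which there are at most $d^{O(\ell)}=e^{O(\ell^3)}$ possibilities;
\item the configuration $y$.
\end{itemize}
Now i) follows from Lemma~\ref{lmm:count}.
\end{proof}

\section{The number of homaloidal types}\label{sec:N}
We now go in the opposite direction, and we number the steps upwards. As we recall it, the lower bound of \cite{C5} also comes from chains of de Jonqui\`eres transformations which split groups of equal multiplicities.

Let $y$ be a configuration of length $k$ for which all $t_j(y)$ are even, and put $a_j=1+t_j(y)/2$. Use the points of $y$ as indices and take $k$ further indices $c_1,\dots,c_k$. Let $S_j$ be the set of points whose history contains $j$, and put
\[
 v(y)=J_{c_k,S_k}\circ\cdots\circ J_{c_1,S_1}(e_0)\in\mathcal H.
\]
Let $f_j$ be the degree just before the step $j$, so that $f_1=1$, and put $f_{k+1}=\deg v(y)$. The center $c_j$ has multiplicity $0$ before the step $j$. Hence $f_j$ is the number $f$ of \eqref{eq:J}.

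Just before the step $j$, a point with history $A$ has the multiplicity
\begin{equation}\label{eq:alt}
 f_{i_1}-f_{i_2}+f_{i_3}-\cdots,
\end{equation}
where $i_1>i_2>\cdots$ are the elements of $A$ smaller than $j$. Therefore
\begin{equation}\label{eq:rec}
 f_{j+1}=a_jf_j-\sum_{i<j}\gamma_{ij}f_i,\qquad|\gamma_{ij}|\le t_j(y)<2a_j.
\end{equation}
Here $\gamma_{ij}$ counts the points whose history contains $i$ and $j$, with the signs given by \eqref{eq:alt}.

\begin{dfn}
For $i<j$, the \textsl{move} $(i,j)$ replaces one point with history $\{i,j\}$ by two points with histories $\{i\}$ and $\{j\}$. The move $(j,j)$ adds two points with history $\{j\}$.
\end{dfn}

\begin{lmm}\label{lmm:move}
Suppose $a_j\ge a\ge12$ for all $j$, and $k/a=o(1)$.

{\rm i)} $\deg v(y)=(1+o(1))a_1\cdots a_k$.

{\rm ii)} The move $(i,j)$ increases $\deg v(y)$ by
\[
 (1+o(1))\prod_{s<i}a_s\prod_{s>j}a_s.
\]
The move $(1,k)$ increases it by exactly $1$.

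{\rm iii)} The type of $v(y)$ and the numbers $f_1,\dots,f_{k+1}$ determine $y$.
\end{lmm}
\begin{proof}
Suppose $z_i=0$ for $i<s$, $z_s=1$, and $(z_i)$ satisfies the recurrence \eqref{eq:rec} for $j\ge s$. We claim
\begin{equation}\label{eq:ratio}
 \Bigl|\frac{z_{j+1}}{a_jz_j}-1\Bigr|\le\frac6a\qquad(s\le j\le k).
\end{equation}
If this holds below $j$, then $z_{i+1}\ge az_i/2$ for $i<j$. So $\sum_{i<j}z_i\le3z_j/a$, and \eqref{eq:rec} gives the claim for $j$.

Taking $z=f$ we obtain $f_i=(1+o(1))\prod_{s<i}a_s$, and in particular i).

The move $(i,j)$ lowers $\gamma_{ij}$ by $1$ if $i<j$ and raises $a_j$ by $1$ if $i=j$. It changes no other coefficient of \eqref{eq:rec}. Thus it keeps $f_1,\dots,f_j$ and increases $f_{j+1}$ by $f_i$. Applying \eqref{eq:ratio} to the increments of the $f_s$, divided by $f_i$, we obtain ii).

In $v(y)$ the centers have the multiplicities $f_{j+1}-f_j$, which we may discard. Put $f_0=0$. By \eqref{eq:ratio} we have $f_j>2f_{j-1}$. So the final multiplicity of a point with history $A$ lies in $(f_{j-1},f_j]$ for $j=\max A$. Subtracting it from $f_j$ and repeating, we recover $A$. This proves iii).
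\end{proof}

\begin{thm}\label{thm:main}
Put $\ell=\sqrt{\log_2d}$, let $\delta$ be the distance from $\ell$ to the nearest integer, and define $h$ by \eqref{eq:gh}. Then
\[
 \log N_d=\bigl(h(\delta)+o(1)\bigr)2^\ell\qquad(d\to\infty).
\]
The same formula holds for $\log(N_1+\cdots+N_d)$.
\end{thm}
\begin{proof}
In view of Proposition~\ref{prp:upper} it remains to bound $N_d$ from below. Let $k-1$ be an integer nearest to $\ell$, and put
\[
 s_0=\ell-k+1=\pm\delta,\qquad a=\bigl\lfloor(d/\ell^2)^{1/k}\bigr\rfloor,\qquad t=\bigl\lfloor2a(1-1/\ell)\bigr\rfloor.
\]
Then
\[
 a=(1+o(1))2^{2\ell-k},\qquad d=(1+o(1))\ell^2a^k,\qquad 2t/2^k=(1+o(1))4^{s_0}.
\]
Let $X$ be the set of configurations in Lemma~\ref{lmm:many}. By Stirling's formula
\begin{equation}\label{eq:X}
 \log\#X\ge2^kg(2t/2^k)-O(\ell)=\bigl(h(\delta)+o(1)\bigr)T.
\end{equation}
We shall turn each $x\in X$ into a configuration $y$ with $\deg v(y)=d$, changing only the numbers of points whose history has at most two elements.

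\smallskip
Step 1. Add to $x$
\begin{itemize}
\item $\lceil\ell^2\rceil$ points with history $\{1,j\}$, for each $j=2,\dots,k-1$;
\item $\lceil200a/\ell^2\rceil$ points with history $\{i,k\}$, for each $i=2,\dots,k-1$;
\item $11a$ points with history $\{1,k\}$.
\end{itemize}
For large $d$ we then have $t_1\le14a$, $t_k\le14a$ and $t_j\le2a-2$ for $1<j<k$. So we can add points with one-element histories to reach
\[
 a_1=\lfloor\ell^2a/10\rfloor,\qquad a_2=\cdots=a_{k-1}=a,\qquad a_k=9a.
\]
By Lemma~\ref{lmm:move} i) the degree is now $(\frac9{10}+o(1))d$.

\smallskip
Step 2. Take the moves in the order
\[
 (k,k),\ (1,1),\ (k-1,k),\ (1,2),\ \ldots,\ (2,k),\ (1,k-1),\ (1,k),
\]
and repeat each of them as long as the degree stays at most $d$. We check that the points needed for a move never run out.

The moves $(k,k)$ and $(1,1)$ are always available. The first of them stops with $a_k=(10+o(1))a$. Up to factors $1+o(1)$, Lemma~\ref{lmm:move} ii) gives the increments
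\[
 a_1a^{i-2}\ \text{ for }(i,k)\text{ with }i\ge2,\qquad
 a^{k-1-j}a_k\ \text{ for }(1,j)\text{ with }j\le k-1.
\]
When a move stops because it would exceed $d$, the difference between $d$ and the degree is smaller than its increment. Hence the number of repetitions of the next move is at most the ratio of the two increments. Up to factors $1+o(1)$ these ratios are as follows.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
move & preceding move & ratio\\ \hline
$(1,j)$, \ $1\le j\le k-1$ & $(k+1-j,k)$ & $a_1/a_k\sim\ell^2/100$\\ \hline
$(i,k)$, \ $2\le i\le k-1$ & $(1,k-i)$ & $aa_k/a_1\sim100a/\ell^2$\\ \hline
$(1,k)$ & $(1,k-1)$ & $a_k\sim10a$\\ \hline
\end{tabular}
\end{center}
In particular the moves $(1,1)$ keep $a_1=(1+o(1))\ell^2a/10$. For every later move, the ratio is smaller than the number of points provided in Step 1. So by induction each move stops only because it would exceed $d$. The last move has the increment $1$, and hence we end with $\deg v(y)=d$.

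\smallskip
Step 3. We have $y_A=x_A$ if $\#A\ge3$. So a given $y$ arises from at most $(2t+1)^{k^2}$ elements of $X$. By Lemma~\ref{lmm:move} iii), a given type arises from at most $d^k$ configurations $y$. Both numbers are $e^{O(\ell^3)}$, and the theorem follows from \eqref{eq:X}.
\end{proof}

\begin{rem}
{\rm i)} The quotient $2^{-\ell}\log N_d$ has no limit. Its limit points fill the interval between
\[
 h(\tfrac12)=\sqrt2\log\tfrac{27}4=2.700\ldots\quad\text{and}\quad h(0)=4\log2=2.772\ldots.
\]
The oscillation arises because the number of long steps is an integer.

{\rm ii)} The relative errors in the proof tend to zero only like small powers of $1/\log d$. We make no claim about the accuracy of the formula in the range of existing tables.
\end{rem}

\begin{crl}
We have $N_d\le E_d\le N_1+\cdots+N_{5d}$ for $d\ge1$. Hence $\log E_d=\bigl(h(\delta)+o(1)\bigr)2^\ell$.
\end{crl}
\begin{proof}
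Let $v=we_0$, and let $e_a$ and $e_b$ be fixed by $w$. Then $v-e_a-e_b=w(e_0-e_a-e_b)\in We_1$. This gives $N_d\le E_d$.

Conversely let $E\in We_1$ have degree $d$. Choose $w$ with $E=we_1$ so that $u=w^{-1}e_0=(D;m_1,\ldots)$ has the least possible degree. Then $m_1=u\cdot e_1=d$, and so $D\ge2$. If $m_1$ is a largest multiplicity, then $D<3d$ by Lemma~\ref{lmm:Noe}.

Otherwise let $c\ne1$ and $f$ be as in that lemma. If there were two major indices $a,b\ne1$, then $J_{c,\{a,b\}}$ would fix $e_1$ and lower the degree of $u$, contrary to the choice of $w$. So there are exactly two major indices, and $1$ is one of them. Now \eqref{eq:Noe} gives $f^2>f(m_c-f/2)$. Hence $D=f+m_c<5f/2<5d$.

An element of $W$ which fixes $e_0$ permutes the other $e_i$, because it preserves the inner product and $3d-\sum m_i$. So the type of $u$ and the value $m_1=d$ determine the type of $E$. This proves the second inequality. Replacing $d$ by $5d$ changes $\ell$ by $o(1)$, so the last claim follows from Theorem~\ref{thm:main}.
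\end{proof}

\section{The number of rigid tuples}\label{sec:R}
We identify tuples which differ by trivial rows, by a permutation of the rows or by permutations within the rows. Let $R(n)$ be the number of rigid tuples of order at most $n$. The numbers of rigid tuples of each order up to $40$ are listed in \cite[\S6]{O}.

By Proposition~\ref{prp:dic} i) and Theorem~\ref{thm:main}, the rigid triples alone already grow faster than any power of $n$. With arbitrarily many rows the growth is faster than that of $N_d$. The reason is that the history of a row is a set partition instead of a subset.

\begin{thm}
Put $\Lambda=\sqrt{\frac12\log n\cdot\log\log n}$. Then
\[
 \log\log R(n)=(1+o(1))\Lambda\qquad(n\to\infty).
\]
\end{thm}
\begin{proof}
\textsl{Upper bound.} By Propositions~\ref{prp:dic} ii) and \ref{prp:upper} ii), a rigid tuple of order at most $n$ has at most $\sigma=e^{O(\sqrt{\log n})}$ distinct parts.

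Apply Theorem~\ref{thm:Kz} ii) repeatedly to such a tuple. We obtain rigid tuples $\mathbf m^0,\dots,\mathbf m^K$ of orders $n_0>\cdots>n_K=1$. Let $r_j^s$ be $n_s$ minus the largest part in the row $j$ of $\mathbf m^s$. The step from $\mathbf m^s$ to $\mathbf m^{s+1}$ turns the selected part into $n_{s+1}-r_j^s$. Together with \eqref{eq:ord} this gives
\[
 r_j^{s+1}\le r_j^s,\qquad\sum_jr_j^s=n_s+n_{s+1}.
\]
Call the row $j$ \textsl{active} at this step if the selected part is no longer a largest part afterwards. Then $r_j^s\ge n_{s+1}/2$. So at most $4n_s/n_{s+1}$ rows are active.

Call the step \textsl{long} if $n_s/n_{s+1}>e^\Lambda$. The number of long steps is at most $q:=\lfloor\log n/\Lambda\rfloor$. Call a row \textsl{special} if it is active at some step which is not long.

Consider the steps with $2^p\le n_{s+1}<2^{p+1}$, and let $s_0$ be the first of them. It yields at most $4e^\Lambda$ special rows. A row which is active at a later one of them satisfies $r_j^{s_0+1}\ge2^{p-1}$, whereas $\sum_jr_j^{s_0+1}<2^{p+2}$. So there are fewer than $8$ such rows. In all there are $O(e^\Lambda\log n)$ special rows, and for each of them there are at most $(n+1)^{2\sigma}$ possibilities.

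A row which is not special is built up from the partition $(1)$. At a step which is not long, the increment of the order is added to a largest part. At the $i$-th long step from the bottom, it is added to one of at most $i$ existing parts or it forms a new part. Fix $n_0$ and the orders before and after the long steps, for which there are $n^{O(q)}$ possibilities. Then only $(q+1)!$ partitions can occur as such rows, and each non-trivial one occurs fewer than $2n$ times. Hence
\[
 \log R(n)\le O(\log n)\bigl(q+(q+1)!+\sigma e^\Lambda\log n\bigr).
\]
We have $\log q\sim\frac12\log\log n$, and so $\log(q+1)!\sim\Lambda$. Also $\log\sigma=o(\Lambda)$. This gives the upper bound.

\smallskip
\textsl{Lower bound.} Fix $0<\varepsilon<1$ and now put $q=\lfloor(1-\varepsilon)\log n/\Lambda\rfloor$. Let $B$ be the number of set partitions of $\{0,1,\dots,q\}$. The standard estimate $\log B\sim q\log q$ for the Bell numbers gives
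\[
 \log B\sim(1-\varepsilon)\Lambda,\qquad(B+3)^q\le n\quad\text{for large }n.
\]
Choose any set $X$ of set partitions with more than one block. Take one row for each element of $X$, and four further rows for the partition into singletons. In each row, label one place by each block of its set partition.

Start with the tuple of order $n_0=1$ whose non-zero parts are at the blocks containing $0$. For $s=1,\dots,q$ apply the $\p_\kappa$ which selects in each row the block containing $s$. Let $n_s$ be the resulting order. In the four further rows the selected part is $0$. Hence \eqref{eq:ord} gives
\[
 3n_{s-1}\le n_s\le(B+3)n_{s-1}.
\]
All parts stay non-negative. By Theorem~\ref{thm:Kz} i) we end with a rigid tuple of order at most $n$.

Put $n_{-1}=0$. The final part at a block $b$ is $\sum_{s\in b}(n_s-n_{s-1})$. Each difference $n_s-n_{s-1}$ exceeds the sum of the earlier ones, so this part determines $b$ once $n_1,\dots,n_q$ are given. Thus the tuple and these orders determine $X$. Therefore $R(n)\ge2^{B-1}n^{-q}$, and $\log\log R(n)\ge(1-\varepsilon+o(1))\Lambda$.
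\end{proof}

\begin{rem}
This theorem is less precise than Theorem~\ref{thm:main}. We do not obtain an asymptotic formula for $\log R(n)$, nor the corresponding lower bound for each single order.
\end{rem}

\begin{thebibliography}{BCM}
\bibitem[Al]{Al} M.~Alberich-Carrami\~nana, \textit{Geometry of the plane Cremona maps}, Lecture Notes in Math. 1769, Springer, 2002.
\bibitem[BCM]{BCM} C.~Bisi, A.~Calabri and M.~Mella, On plane Cremona transformations of fixed degree, J. Geom. Anal. \textbf{25} (2015), 1108--1131.
\bibitem[BC]{BC} J.~Blanc and A.~Calabri, On degenerations of plane Cremona transformations, Math. Z. \textbf{282} (2016), 223--245.
\bibitem[BF]{BF} J.~Blanc and J.-P.~Furter, Length in the Cremona group, Ann. H. Lebesgue \textbf{2} (2019), 187--257.
\bibitem[C+]{C5} A.~Calabri, S.~Cantat, A.~Massarenti, F.~Maucourant and M.~Mella, preprint on the number of irreducible components of the variety of plane Cremona transformations of given degree, 2025 (cited from memory).
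\bibitem[CB]{CB} W.~Crawley-Boevey, On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, Duke Math. J. \textbf{118} (2003), 339--352.
\bibitem[Ho]{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.
\bibitem[Hu]{Hu} H.~P.~Hudson, \textit{Cremona transformations in plane and space}, Cambridge University Press, 1927.
\bibitem[Kz]{Kz} N.~M.~Katz, \textit{Rigid local systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.
\bibitem[Na]{Na} M.~Nagata, On rational surfaces II, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.
\bibitem[O]{O} T.~Oshima, Classification of Fuchsian systems and their connection problem, arXiv preprint, November 2008.
\bibitem[Ra]{Ra} E.~M.~Rains, Generalized Hitchin systems on rational surfaces, arXiv:1307.4033.
\end{thebibliography}
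\end{document}
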